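\documentclass{amsart}

\usepackage{amsmath,amssymb,amsfonts,mathtools,mathrsfs}
\usepackage{microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{maintheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\id}{\operatorname{id}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\Vect}{\operatorname{Vect}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\CC}{\mathbb C}
\newcommand{\Os}{\mathscr O}
\newcommand{\sA}{\mathscr A}
\newcommand{\sB}{\mathscr B}
\newcommand{\sC}{\mathscr C}
\newcommand{\sE}{\mathscr E}
\newcommand{\sK}{\mathscr K}
\newcommand{\sM}{\mathscr M}
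\newcommand{\sS}{\mathscr S}
\newcommand{\sT}{\mathscr T}
\newcommand{\sZ}{\mathscr Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cY}{\mathcal Y}
\newcommand{\one}{\mathbf 1}

\numberwithin{equation}{section}

\begin{document}

\title[Hopf orders for weakly group-theoretical Hopf algebras]
{Hopf orders for weakly group-theoretical semisimple Hopf algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $H$ be a weakly group-theoretical semisimple Hopf algebra over $\CC$.
We prove that if $H$ admits a Hopf order over a number ring, then it has a
normal series whose three factors are a function algebra, a nilpotent Hopf
algebra, and a group algebra. In particular, if $H$ is simple, then it is a
group algebra or the dual of one. This answers a question of Cuadra and Meir
for a class that contains all known semisimple Hopf algebras. When $\Rep(H)$
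is Morita equivalent to a pointed category over a group with trivial Fitting
subgroup, we show that an order exists exactly when $H$ is an abelian
extension. The proof attaches a component group to an order of the Drinfeld
double and uses locality on the identity component.
\end{abstract}

\maketitle
\begingroup
\footnotesize
\tableofcontents
\endgroup

\section{Introduction}\label{sec:introduction}

Let $H$ be a semisimple Hopf algebra over $\CC$, and let $O_K$ be the ring of
integers of a number field $K\subset\CC$. A \textbf{Hopf order} of $H$ over
$O_K$ is a Hopf algebra $X$ over $O_K$, finitely generated and projective as
a module, with $X\otimes_{O_K}\CC\cong H$. Group algebras and their duals
have Hopf orders, and we call them \textbf{trivial}. We call $H$
\textbf{simple} if $\CC$ and $H$ are its only normal Hopf subalgebras.

Larson \cite{L} showed that a Hopf order forces the dimensions of the simple
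$H$-modules to divide $\dim H$. Cuadra and Meir \cite{CM1} found the first
semisimple Hopf algebras without an order, and more were found in
\cite{CM3,CCM,CM4}. These examples are twists of group algebras by cocycles
on abelian subgroups, and they are treated by computing with characters and
cocharacters. They are also simple, which led to the following question.

\begin{question}[{\cite[Introduction]{CM3}}]\label{q:simple}
Can a nontrivial simple semisimple Hopf algebra over $\CC$ admit a Hopf order
over a number ring? \qed
\end{question}

In Sections~\ref{sec:symmetric}--\ref{sec:wgt}, we determine the shape of a
\textbf{weakly group-theoretical} Hopf algebra with an order. The term means
that $\Rep(H)$ is Morita equivalent to a nilpotent fusion category
\cite{ENO}. This class contains the abelian extensions and all semisimple
Hopf algebras of dimension $p^aq^b$. It is closed under duality, twisting,
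and cocycle deformation, and no semisimple Hopf algebra outside it is known
to us. We call a Hopf algebra \textbf{nilpotent} if its representation
category is nilpotent in the sense of \cite{GN}.

\begin{maintheorem}[Theorem~\ref{thm:structure}]
Let $H$ be a weakly group-theoretical semisimple Hopf algebra with a Hopf
order over a number ring. Then there are finite groups $\Gamma_+,\Gamma_-$
and normal Hopf subalgebras $H_1\subseteq H_2$ of $H$ such that
\[
 H_1\cong\CC^{\Gamma_+},\qquad
 H_2/H_1^+H_2\ \text{ is nilpotent},\qquad
 H/H_2^+H\cong\CC\Gamma_-.
\]
\end{maintheorem}

The approach loosely parallels Gelaki's study \cite{G} of Hopf $2$-cocycles for
extensions of finite groups by tori. He analyses a fiber functor by
de-equivariantizing with respect to the component group, and he controls a
family of cocycles over a curve by locality on the identity component. By analogy, we view a Hopf
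order as a family over an arithmetic curve, and we too separate an identity
component from a component group.
Here, however, no group is given in advance. We work in the Drinfeld center
$\sZ$ of $\Rep(H)$, and call a fusion subcategory \'etale if its normalized
regular character is integral. The largest \'etale subcategory $\sE$ is
Tannakian, and its group serves as the component group
(Lemma~\ref{lem:etale}). In each symmetric subcategory containing $\sE$, the
remaining part of the group is a product of $p$-groups, each connected at its
own prime (Corollary~\ref{cor:components}).

The $R$-matrix maps the functions on the component group onto commutative
Hopf subalgebras $B_+\subseteq H$ and $B_-\subseteq H^*$. They are analogues
of tori, and the main difficulty is to prove that they are normal. A Nakayama
argument shows that $B_\pm$ act trivially along identity components
(Proposition~\ref{prop:locality}). The self-duality of $\sZ$ and Natale's
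theorem on cores \cite{N2} then give control of the whole centralizer of
$\sE$. If $B_\pm$ were not normal, this would produce an \'etale subcategory
larger than $\sE$.

Several ingredients have classical antecedents. Identity components are
modelled on the connected--\'etale sequence of a finite flat group scheme
\cite{T}, which we carry over to Majid's braided groups \cite{Ma}. The
splitting step in Proposition~\ref{prop:identity-component} is close to the
theory of module algebras of Skryabin and Van Oystaeyen \cite{SVO}; we prove
the special case that we need. For group algebras, the link between Hopf
orders and normal $p$-subgroups is well known, and its possible relevance to
Question~\ref{q:simple} is pointed out in \cite{CCM}.

Section~\ref{sec:question} applies the structure theorem to
Question~\ref{q:simple}.

\begin{maintheorem}[Theorem~\ref{thm:simple}]
A nontrivial simple weakly group-theoretical semisimple Hopf algebra has no
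Hopf order over any number ring.
\end{maintheorem}

We do not answer Question~\ref{q:simple} for Hopf algebras that are not weakly
group-theoretical, if any exist. By the theorem, a positive answer would give
an integral fusion category that is not weakly group-theoretical, and so
would settle \cite[Question 2]{ENO}.

\section{Preliminaries}\label{sec:preliminaries}

Our references for Hopf algebras and fusion categories are \cite{Mo,EGNO,DGNO}.
We write $\Delta(x)=x_1\otimes x_2$, and a superscript $+$ denotes the kernel
of the counit. A semisimple Hopf algebra $A$ in characteristic zero is
cosemisimple and satisfies $S^2=\id$. Its integral with counit $1$ is denoted
by $\lambda_A$.

\subsection{Hopf orders}\label{sec:orders}

Until the end of Section~\ref{sec:wgt}, $H$ is a semisimple Hopf algebra with
a fixed Hopf order $X$ over $O_K$. We enlarge $K$ so that the finitely many
decompositions and equivalences used below are defined over $K$, and we work
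over $K$. For each prime number $p$, fix a place of $K$ above $p$. Let $K_p$
be the completion, $O_p$ its valuation ring, $\varpi$ a uniformizer, and $k$
the residue field. A subscript $p$ on an order denotes extension of scalars
to $O_p$.

The dual lattice of a Hopf order is a Hopf order. So are its image in a
quotient Hopf algebra and its intersection with a Hopf subalgebra
\cite[Section 1]{CM1}. A finitely generated $O_p$-submodule $I$ of a
finite-dimensional $K_p$-algebra is \textbf{topologically nilpotent} if
$I^n\to0$. In that case $I$ contains no nonzero idempotent.

\begin{lemma}\label{lem:freeness}
Let $A_1\subseteq A_2$ be semisimple Hopf algebras over $K_p$, let $Y_2$ be a
Hopf order of $A_2$ over $O_p$, and set $Y_1:=Y_2\cap A_1$. Then the
following hold:
\begin{enumerate}
\item $Y_2\cap A_1^+A_2=Y_1^+Y_2$.
\item If $\lambda_{A_2}\in Y_2$, then $\lambda_{A_1}\in Y_1$.
\end{enumerate}
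\end{lemma}

\begin{proof}
Since $Y_2/Y_1$ is torsion free, $Y_1/\varpi$ is a Hopf subalgebra of
$Y_2/\varpi$.

(1) By the Nichols--Zoeller theorem over $k$ and over $K_p$, both fibers of
the $O_p$-module $Y_2/Y_1^+Y_2$ have dimension $\dim A_2/\dim A_1$. Hence this
module is torsion free.

(2) By Maschke's theorem, $Y_2/\varpi$ is semisimple. Hence so is its Hopf
subalgebra $Y_1/\varpi$ \cite[Section 3.2]{Mo}. A generator of
$Y_1\cap K_p\lambda_{A_1}$ reduces to a nonzero integral of $Y_1/\varpi$, so
its counit is a unit.
\end{proof}

\subsection{The Drinfeld double}\label{sec:double}

Let $D$ be the Drinfeld double of $H$, with Hopf subalgebras $H$ and
$H^{*\mathrm{cop}}$ and with $R$-matrix $R=\sum_i h_i\otimes h^i$, where
$\{h_i\}$ and $\{h^i\}$ are dual bases. Then $\cD:=XX^*=X^*X$ is a Hopf order
of $D$, and $R^{\pm1}\in\cD\otimes\cD$. The braided category
$\sZ:=\Rep(D)$ is nondegenerate. Writing $\sA'$ for the centralizer of a
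fusion subcategory $\sA$, we have $\sA''=\sA$ and
$\dim\sA\cdot\dim\sA'=\dim D$ \cite{Mu}.

Let $F(\sA)\subseteq D^*$ be the Hopf subalgebra spanned by the matrix
coefficients of objects of $\sA$, and let
$\pi_\sA:D\to D_\sA:=F(\sA)^*$ be the quotient map. The integral
$\lambda_\sA:=\lambda_{F(\sA)}$ is the regular character of $D_\sA$ divided by
$\dim\sA$. Let $z_\sA\in D$ be the central idempotent that acts as $1$
exactly on the simple objects of $\sA$. The subalgebra of left coinvariants
\[
 L_\sA:=\{x\in D\mid \pi_\sA(x_1)\otimes x_2=1\otimes x\}
\]
is the image of the projection $x\mapsto\lambda_\sA(x_1)x_2$, and has
dimension $\dim\sA'$. It is stable under $x\mapsto S(h_1)xh_2$ for $h\in D$.
The right coinvariants are $S(L_\sA)$.

We regard $D^*$ as a $D$-module through the coadjoint action
\[
 (h\triangleright f)(x):=f\bigl(S(h_1)xh_2\bigr).
\]
Characters are invariant, and left multiplication by an invariant element is
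$D$-linear. The Drinfeld map $\Phi(f):=(f\otimes\id)(R_{21}R)$ is bijective
and satisfies
\begin{equation}\label{eq:drinfeld}
\begin{aligned}
 \Phi(\cD^*)&=\cD,&
 \Phi(h\triangleright f)&=h_1\Phi(f)S(h_2),\\
 \Phi(\lambda_\sA f)&=z_{\sA'}\Phi(f),&
 \Phi(F(\sA))&=S(L_{\sA'}).
\end{aligned}
\end{equation}
The first identity follows from
$R_{21}R=\sum h^ih_j\otimes h_ih^j$, and the second from the fact that
$R_{21}R$ commutes with $\Delta(D)$. The third combines Drinfeld's formula
$\Phi(\chi f)=\Phi(\chi)\Phi(f)$, for characters $\chi$, with M\"uger's
orthogonality relation $\Phi(\lambda_\sA)=z_{\sA'}$ \cite{Mu}. Finally,
$(\id\otimes\Delta)(R_{21}R)=R_{21}(R_{31}R_{13})R_{12}$ gives
$\Phi(F(\sA))\subseteq S(L_{\sA'})$, and the dimensions agree.

For fusion subcategories $\sB\subseteq\sA$, define the $D$-module
\[
 Q(\sA/\sB):=\lambda_\sB F(\sA)\cong F(\sA)/F(\sB)^+F(\sA).
\]
Its dimension is $\dim\sA/\dim\sB$.

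\begin{lemma}\label{lem:duality}
For $\sB\subseteq\sA$, the following hold:
\begin{enumerate}
\item $Q(\sA/\sB)^*\cong\pi_\sA(L_\sB)$, with action $h\cdot x=h_2xS(h_1)$.
\item $Q(\sA/\sB)\cong Q(\sB'/\sA')^*$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The dual of $F(\sA)$ is $D_\sA$ with the stated action. The transpose of
the projection $f\mapsto\lambda_\sB f$ is $x\mapsto\lambda_\sB(x_1)x_2$.

(2) By \eqref{eq:drinfeld}, the map $S\circ\Phi$ is $D$-linear for the action
in (1). It takes $\lambda_\sB F(\sA)$ onto
$z_{\sB'}L_{\sA'}\cong\pi_{\sB'}(L_{\sA'})$. Now apply (1).
\end{proof}

\subsection{Coends}\label{sec:coends}

Set $(h\rightharpoonup g)(x):=g(S(h)x)$. Majid's product on $D^*$ is
\begin{equation}\label{eq:bullet}
 f\bullet g:=\sum_i(h_i\triangleright f)(h^i\rightharpoonup g).
\end{equation}
With this product, its original coproduct, and a modified antipode, $F(\sA)$
is a Hopf algebra in $\sA$ \cite[Sections 7.4 and 9.4]{Ma}. It is the coend
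$\int^{V\in\sA}V^*\otimes V$. Thus this Hopf algebra, together with its
coactions $V\to V\otimes F(\sA)$, depends only on the braided category $\sA$.

When a prime $p$ is fixed, we write
\[
 \cF(\sA):=\cD_p^*\cap\bigl(F(\sA)\otimes K_p\bigr).
\]
The structure maps of the coend are built from those of $D$ and from
$R^{\pm1}$, so they preserve $\cF(\sA)$. If $f$ is invariant, then
$f\bullet g=fg$. The product \eqref{eq:bullet} is the ordinary product
preceded by the action of $R$, and $R$ is invertible in $\cD\otimes\cD$.
Hence, for $\sB\subseteq\sA$,
\begin{equation}\label{eq:same-ideal}
 \cF(\sB)^+\bullet\cF(\sA)=\cF(\sB)^+\cF(\sA).
\end{equation}

Let $\sS\subseteq\sZ$ be symmetric. By Deligne's theorem \cite{De},
$\sS\simeq\Rep(G,z)$ for a finite group $G$ and a central element $z$ with
$z^2=1$, which determines the parity. We use this equivalence to regard
algebras in $\Rep(G,z)$ as $D$-module algebras. Their underlying algebras may
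then be noncommutative, but they keep their invariant elements and their
stable ideals. The coend $F(\sS)$ becomes the function algebra $\Os(G)$ with
the conjugation action, and its coactions become the usual ones.

For a normal subgroup $W\subseteq G$, let $\sS_W$ consist of the
representations trivial on $W$. Then $F(\sS_W)=\Os(G/W)$. The indicator
function $\one_W$ is invariant and satisfies
$\one_W\bullet f=\varepsilon(f)\one_W$ for $f\in\Os(G/W)$. Therefore
\begin{equation}\label{eq:indicator}
 \lambda_{\sS_W}=\one_W.
\end{equation}

\subsection{Cores}\label{sec:cores}

If $\Rep(H)$ is weakly group-theoretical, then so is $\sZ$
\cite[Proposition 4.1]{ENO}. We use this only through the following result.

\begin{theorem}[Natale \cite{N2}]\label{thm:core}
Let $\sE_1$ be a maximal Tannakian subcategory of an integral weakly
group-theoretical braided fusion category. Then the de-equivariantization of
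$\sE_1'$ by $\sE_1$ is pointed.
\end{theorem}

\section{The symmetric case}\label{sec:symmetric}

In this section, $H$ need not be weakly group-theoretical.

\subsection{\'Etale subcategories}\label{sec:etale}

Call a fusion subcategory $\sA\subseteq\sZ$ \textbf{\'etale at $p$} if
$\lambda_\sA\in\cD_p^*$, and \textbf{\'etale} if this holds for every $p$.

\begin{lemma}\label{lem:etale}
The following statements hold.
\begin{enumerate}
\item Fusion subcategories and joins of subcategories that are \'etale at $p$
are \'etale at $p$. In particular, there is a largest \'etale subcategory
$\sE\subseteq\sZ$.
\item $(\pi_\sE\otimes\pi_\sE)(R)=1\otimes1$. Thus $D_\sE=K\Gamma$ for a finite
group $\Gamma$, and $\sE=\Rep(\Gamma)$ is Tannakian.
\item $\pi_\sE(\cD_p)=O_p\Gamma$ for every $p$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Subcategories are covered by Lemma~\ref{lem:freeness}(2). Characters of
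$D$ commute, so $\lambda_\sA\lambda_\sB=\lambda_\sB\lambda_\sA$. Both $F(\sA)$
and $F(\sB)$ act on this element through the counit, so it is
$\lambda_{\sA\vee\sB}$.

(2) The map $f\mapsto(f\otimes\pi_\sE)(R)$ takes $F(\sE)$ onto a Hopf
subalgebra $C\subseteq D_\sE$, and takes $\lambda_\sE$ to $\lambda_C$. Since
$D_\sE$ is free over $C$, its normalized regular character restricts to that
of $C$. Hence
\[
 \frac1{\dim C}=\lambda_\sE(\lambda_C)
 =(\lambda_\sE\otimes\lambda_\sE)(R)\in O_p
\]
for every $p$. So $\dim C=1$, and the image of $R$ is $1\otimes1$. It follows
that $D_\sE$ is cocommutative.

(3) The order $\cF(\sE)$ of $K_p^\Gamma$ lies in the maximal order
$O_p^\Gamma$. It contains $\lambda_\sE=\one_{\{1\}}$, and it is stable under
translations because it is stable under the coproduct. Thus it equals
$O_p^\Gamma$.
\end{proof}

From now on, $\sE$ and $\Gamma$ are as in Lemma~\ref{lem:etale}. Define
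\[
 B_+:=\{(\id\otimes f)(R)\mid f\in F(\sE)\}\subseteq H,\qquad
 B_-:=\{(f\otimes\id)(R)\mid f\in F(\sE)\}\subseteq H^*.
\]
These are Hopf subalgebras of $D$. They are commutative because $F(\sE)$ is,
and they act trivially on the objects of $\sE$ by Lemma~\ref{lem:etale}(2).
Their integrals are the images of $\lambda_\sE$, so
\begin{equation}\label{eq:B-integral}
 \lambda_{B_\pm}\in\cD_p\qquad\text{for every }p.
\end{equation}

\subsection{Identity components}\label{sec:identity-components}

Fix a symmetric subcategory $\sS=\Rep(G,z)$ of $\sZ$ and a prime $p$. Let $T$
be a finite group on which $G/\langle z\rangle$ acts by automorphisms. Then
$\Os(T)$ is a commutative Hopf algebra in $\sS$. A \textbf{Hopf lattice} in
$\Os(T)\otimes K_p$ is a $\cD_p$-stable $O_p$-lattice that is closed under
the Hopf algebra operations.

\begin{proposition}\label{prop:identity-component}
For every Hopf lattice $\cA\subseteq\Os(T)\otimes K_p$, there is a $G$-stable
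$p$-subgroup $T^\circ\subseteq T$ such that $\one_{T^\circ}\in\cA$ and
$\one_{T^\circ}\cA^+$ is topologically nilpotent.
\end{proposition}

\begin{proof}
We first separate the counit from the other simple modules. The algebra
$\bar\cA:=\cA/\varpi$ is a right comodule algebra over the ordinary Hopf
algebra $C:=\cD_p^*/\varpi$. If $U$ is an $\bar\cA$-module and $V$ is a
$C$-module, both finite dimensional, then $U\otimes V$ is an $\bar\cA$-module,
and
\[
 \Hom(U\otimes V,U')\cong\Hom(U,U'\otimes V^*).
\]
Let $k_\varepsilon$ be the module defined by the counit, and let $P$ be its
projective cover. Since the counit is invariant, $k_\varepsilon\otimes V^*$ is
a sum of copies of $k_\varepsilon$. Thus $P\otimes V$ is projective, and
$\dim\Hom(P\otimes V,k_\varepsilon)=\dim V$. Comparing dimensions gives
$P\otimes V\cong P^{\oplus\dim V}$.

Let $U$ be the direct sum of the simple modules other than $k_\varepsilon$.
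Then
\[
 \Hom(P,U\otimes V^*)\cong\Hom(P\otimes V,U)=0
\]
for all $V$. In particular, $k_\varepsilon$ is not a composition factor of
$U\otimes C$. The annihilator of $U\otimes C$ in $\cA$ is
\[
 \mathfrak j=\{a\in\cA\mid(h\cdot a)U=0\text{ for all }h\in\cD_p\},
\]
which is a stable ideal. The maximal ideal $\mathfrak m:=\cA^++\varpi\cA$ is
stable too. Since $\cA/\mathfrak j$ embeds in a finite sum of copies of
$U\otimes C$, we have $\mathfrak m+\mathfrak j=\cA$. Moreover,
$\mathfrak{mj}$ annihilates every simple module, so it is topologically
nilpotent.

The braiding maps $\mathfrak m\otimes\mathfrak j$ onto
$\mathfrak j\otimes\mathfrak m$, and $\cA$ is commutative for the braiding.
Hence $\mathfrak{mj}=\mathfrak{jm}$. The Chinese remainder theorem now gives
$\cD_p$-linear algebra isomorphisms
$\cA/(\mathfrak{mj})^n\cong\cA/\mathfrak m^n\times\cA/\mathfrak j^n$. In the
limit,
\[
 \cA\cong\varprojlim\cA/\mathfrak m^n\times\varprojlim\cA/\mathfrak j^n.
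\]
The unit $e$ of the first factor is an invariant idempotent with
$\varepsilon(e)=1$, and $I:=e\cA^+$ is topologically nilpotent. So
$e=\one_{T^\circ}$ for a $G$-stable subset $T^\circ$ containing $1$.

Set $\cA^\circ:=e\cA$. In the tensor product algebra
$\cA^\circ\otimes\cA^\circ$, formed with the braiding, the ideal
$I\otimes\cA^\circ+\cA^\circ\otimes I$ is topologically nilpotent, because
the powers of $I$ are stable. This ideal contains the idempotent
$(e\otimes e)(1-\Delta(e))$, which is therefore zero. Thus
$T^\circ T^\circ\subseteq T^\circ$, and $T^\circ$ is a subgroup.

Finally, let $n$ be prime to $p$. Pullback along $t\mapsto t^n$ is the $n$-fold
coproduct followed by the $n$-fold product. It is an algebra endomorphism of
$\cA^\circ$ that induces multiplication by $n$ on $I/I^2$. Hence it is
surjective modulo every power of $I$, and so it is surjective by Nakayama's
lemma. It follows that $t\mapsto t^n$ is injective on $T^\circ$. Therefore
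$T^\circ$ is a $p$-group.
\end{proof}

Applying the proposition to $\cF(\sS)\subseteq\Os(G)\otimes K_p$, we obtain a
normal $p$-subgroup $N_p\subseteq G$ for every $p$. Their product
$N:=\prod_pN_p$ is a nilpotent normal subgroup of $G$.

\begin{corollary}\label{cor:components}
One has $\sS\cap\sE=\sS_N$.
\end{corollary}

\begin{proof}
By \eqref{eq:indicator}, $\sS_{N_p}$ is \'etale at $p$. Hence $\sS_N$ is
\'etale by Lemma~\ref{lem:etale}(1). Conversely, write $\sS\cap\sE=\sS_W$.
Then $\one_{N_p}(1-\one_W)$ is an idempotent in $\one_{N_p}\cF(\sS)^+$. It
must vanish, so $N_p\subseteq W$ for all $p$.
\end{proof}

\begin{lemma}\label{lem:rigidity}
In Proposition~\ref{prop:identity-component}, suppose that $T$ is abelian.
Then $N_p$ acts trivially on $T/T^\circ$.
\end{lemma}

\begin{proof}
Since $\cA$ is $\cD_p$-stable, its coaction $\rho$ takes values in
$\cA\otimes\cF(\sS)$. Hence this lattice contains
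\[
 \varphi:=(m\otimes\id)(S\otimes\rho)\Delta(\one_{T^\circ}),
\]
where $m$, $S$, and $\Delta$ are the operations of $\cA$. As a function on
$T\times G$, we have $\varphi(t,g)=\one_{T^\circ}(t^{-1}g(t))$. Since
$\varphi(t,1)=1$, the idempotent $(1-\varphi)(1\otimes\one_{N_p})$ lies in
$\cA\otimes\one_{N_p}\cF(\sS)^+$. This ideal is topologically nilpotent, so
$\varphi=1$ on $T\times N_p$.
\end{proof}

\subsection{Locality}\label{sec:locality}

A Hopf subalgebra can act trivially on $Q(\sA/\sS)$ and on $Q(\sS/\sE)$
without acting trivially on $Q(\sA/\sE)$. The next result excludes this for
$B_\pm$.

\begin{proposition}\label{prop:locality}
Let $\sE\subseteq\sS\subseteq\sA$ be fusion subcategories of $\sZ$, with $\sS$
symmetric, and let $B$ be $B_+$ or $B_-$. If $B$ acts trivially on
$Q(\sA/\sS)$, then it acts trivially on $Q(\sA/\sE)$.
\end{proposition}

\begin{proof}
Write $\sS=\Rep(G,z)$, so that $\sE=\sS_N$ by
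Corollary~\ref{cor:components}. The upper central series of the groups $N_p$
give a chain
\[
 N=W_0\supseteq W_1\supseteq\cdots\supseteq W_s=1
\]
of normal subgroups of $G$ in which each $W_i/W_{i+1}$ has prime power order
and is centralized by $N$. Set $\sS_i:=\sS_{W_i}$ and $\lambda_i:=\one_{W_i}$.
We prove by descending induction that $B$ acts trivially on
$Q(\sA/\sS_i)=\lambda_iF(\sA)$. The case $i=s$ is the hypothesis.

Assume the claim for $i+1$, and let $p$ be a prime such that $W_i/W_{i+1}$ is
a $p$-group. Consider the $\cD_p$-stable lattices
\[
 M:=\lambda_i\cF(\sA),\qquad
 I:=\lambda_i\cF(\sS_{i+1})^+\subseteq\Os(W_i/W_{i+1})\otimes K_p.
\]
The group $N$ acts trivially on $\Os(W_i/W_{i+1})$. So this object lies in
$\sE$, and $B$ acts trivially on $I$. Also, $W_i\cap N_p$ maps onto
$W_i/W_{i+1}$. Restriction to $W_i\cap N_p$ therefore embeds $I$ in a
homomorphic image of $\one_{N_p}\cF(\sS)^+$. Hence $I$ is topologically
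nilpotent for the product $\bullet$.

Multiplication by $\lambda_{i+1}$ is a $\cD_p$-linear map
$M\to\lambda_{i+1}\cF(\sA)$, and we claim that its kernel lies in
$I\bullet M$. Indeed, suppose that $x\in\cF(\sA)$ and $\lambda_ix$ is in the
kernel. Then $\lambda_{i+1}x=0$, so Lemma~\ref{lem:freeness}(1) and
\eqref{eq:same-ideal} give $x\in\cF(\sS_{i+1})^+\bullet\cF(\sA)$. The
idempotent $\lambda_i$ is central in $(F(\sS),\bullet)$, and so
$\lambda_ix\in I\bullet M$.

By \eqref{eq:B-integral}, $M':=(1-\lambda_B)\triangleright M$ is a submodule
of $M$. By the induction hypothesis it lies in the kernel, so
$M'\subseteq I\bullet M$. Since $B$ acts trivially on $I$, we have
$b\triangleright(x\bullet y)=x\bullet(b\triangleright y)$ for $b\in B$,
$x\in I$, and $y\in M$. Applying $1-\lambda_B$ gives
$M'\subseteq I\bullet M'$. Iterating, we obtain $M'=0$.
\end{proof}

\section{The weakly group-theoretical case}\label{sec:wgt}

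We now assume that $H$ is weakly group-theoretical. Let $\sM$ be the
de-equivariantization of $\sE'$ by $\sE$. It is a nondegenerate braided fusion
category \cite{DGNO}.

\subsection{The action on the core}\label{sec:core-action}

\begin{proposition}\label{prop:core}
The following statements hold.
\begin{enumerate}
\item There is a symmetric subcategory $\sS\supseteq\sE$ such that the object
$Q(\sS'/\sS)$ lies in $\sE$.
\item The category $\sM$ is nilpotent.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Choose a maximal Tannakian subcategory $\sE_1=\Rep(G_1)$ containing $\sE$.
By Theorem~\ref{thm:core}, $\sE_1'=\sC^{G_1}$ for a pointed braided category
$\sC$. Let $A$ be the group of invertible objects of $\sC$, written
additively, and let $b$ be the bicharacter on $A$ given by the double
braiding. Fusion subcategories between $\sE_1$ and $\sE_1'$ have the form
$\sC_U^{G_1}$, where $U\subseteq A$ is a $G_1$-stable subgroup and $\sC_U$ is
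the subcategory it spans. The centralizer of $\sC_U^{G_1}$ is
$\sC_{U^\perp}^{G_1}$ \cite[Section 4]{DGNO}.

Let $A_0$ be maximal among the $G_1$-stable subgroups on which $b$ is trivial,
and set
\[
 \sS:=\sC_{A_0}^{G_1},\qquad \bar A:=A_0^\perp/A_0.
\]
Then $\sS=\Rep(G,z)$ is symmetric, $\sS'=\sC_{A_0^\perp}^{G_1}$, and $G_1$ is a
quotient of $G/\langle z\rangle$. The bicharacter $b$ descends to $\bar A$,
and it is nontrivial on every nonzero $G$-stable subgroup of $\bar A$.

The coend of $\sC_{A_0^\perp}$ is the group algebra $K[A_0^\perp]$, with $G_1$
permuting its basis. The forgetful functor $\sS'\to\sC_{A_0^\perp}$ is braided
and dominant, so it induces a surjection of Hopf algebras
\[
 F(\sS')\longrightarrow K[A_0^\perp]\longrightarrow K[\bar A]
\]
in $\sS'$. On $F(\sS)$ the composite is the counit. It therefore factors
through $Q(\sS'/\sS)$, whose dimension is $|\bar A|$. Thus
\[
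 Q(\sS'/\sS)\cong K[\bar A]=\Os(T),
\]
where $T$ is the character group of $\bar A$. In view of
Corollary~\ref{cor:components}, it remains to show that every $N_p$ acts
trivially on $\bar A$.

The image of $\cF(\sS')$ is a Hopf lattice in $\Os(T)\otimes K_p$. By
Lemma~\ref{lem:rigidity}, $N_p$ acts trivially on $T/T^\circ$, and $T^\circ$
is a $p$-group. Hence $N_p$ acts trivially on the $q$-primary parts of $T$ and
$\bar A$ for all $q\neq p$. So the subgroup $U\subseteq\bar A$ generated by
the elements $na-a$, for $n\in N_p$ and $a\in\bar A$, is a $G$-stable
$p$-group. Every $N_p$-fixed element of $\bar A$ is orthogonal to $U$. Thus
$b$ is trivial on the $G$-stable subgroup $U^{N_p}$, and $U^{N_p}=0$. A
$p$-group acting on a nonzero $p$-group has nonzero fixed points, so $U=0$.

(2) Let $\sK\subseteq\sM$ be the de-equivariantization of $\sS$ by $\sE$. As a
fusion category it is $\Rep(N)$, so it is nilpotent. If $N_1\subseteq G_1$ is
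the image of $N$, then $\sK=\sC_{A_0}^{N_1}$, and its centralizer in $\sM$ is
$\sK'=\sC_{A_0^\perp}^{N_1}$. By (1), each $N_1$-orbit in $A_0^\perp$ lies in
a single coset of $A_0$. Hence the adjoint subcategory $(\sK')_\ad$ lies in
$\sK$, and $\sK'$ is nilpotent.

For a fusion subcategory $\sA\subseteq\sM$, an object centralizes $\sA_\ad$
only if the product of each of its simple summands with its dual centralizes
$\sA$ \cite[Proposition 3.25]{DGNO}. That is,
$((\sA_\ad)')_\ad\subseteq\sA'$. Apply this to the iterated adjoint
subcategories of $\sK$, the last of which is $\Vect$. It follows that some
iterated adjoint subcategory of $\sM$ lies in $\sK'$. Thus $\sM$ is nilpotent.
\end{proof}

\subsection{The centralizer of the \'etale subcategory}\label{sec:centralizer}

Set $\bar D:=D_{\sE'}$ and $L:=\pi_{\sE'}(L_\sE)$. Since $\sE\subseteq\sE'$,
there is a Hopf surjection $\pi:\bar D\to K\Gamma$, and $L$ is its algebra of
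left coinvariants.

\begin{proposition}\label{prop:trivial-action}
The Hopf algebras $B_+$ and $B_-$ act trivially on every object of $\sE'$.
\end{proposition}

\begin{proof}
Let $B$ be one of them, and choose $\sS$ as in Proposition~\ref{prop:core}.
Then $B$ acts trivially on $Q(\sS'/\sS)$, and hence on $Q(\sS'/\sE)$ by
Proposition~\ref{prop:locality}. By Lemma~\ref{lem:duality}(2), the dual of the
latter module is $Q(\sE'/\sS)$. A second application of
Proposition~\ref{prop:locality} shows that $B$ acts trivially on
$Q(\sE'/\sE)$. By Lemma~\ref{lem:duality}(1), the image of $B$ in $\bar D$
commutes with $L$. This image lies in $L$, because $B$ acts trivially on
$\sE$. Thus $e:=\pi_{\sE'}(\lambda_B)$ is a central idempotent of $L$.

Let $\sT\subseteq\sE'$ be the fusion subcategory of objects on which $B$ acts
trivially. Fix $p$, and set $\cY:=\pi_{\sE'}(\cD_p)$. By
Lemma~\ref{lem:etale}(3), the coaction $x\mapsto\pi(x_1)\otimes x_2$ defines a
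grading $\cY=\bigoplus_{\gamma\in\Gamma}\cY_\gamma$. By \eqref{eq:B-integral},
$e$ lies in the center of $\cY_1$.

The grading is strong. To see this, choose $h\in\cY$ with $\pi(h)=\gamma$, and
let $[x]_\gamma$ denote the component of $x$ of degree $\gamma$. The antipode
axiom gives $[h_1]_\gamma S(h_2)=1$, and taking components of degree $1$ gives
$1\in\cY_\gamma\cY_{\gamma^{-1}}$. Write $1=\sum_j u_jv_j$ accordingly. The
formula $\gamma(x):=\sum_j u_jxv_j$ defines the usual action of $\Gamma$ on
the center of $\cY_1$. It is characterized by
\[
 ux=\gamma(x)u,\qquad u\in\cY_\gamma.
\]
Hence $y:=\prod_{\gamma\in\Gamma}\gamma(e)$ is a central idempotent of $\cY$.
If $e$ acts as $1$ on a module $V$, then $\gamma(e)$ acts as $1$ on
$\cY_\gamma V=V$. So $y$ acts as $1$ on $V$ exactly when $e$ does, and
therefore $y=\pi_{\sE'}(z_\sT)$.

Lift $y$ to $x\in\cD_p$. Since $z_{\sE'}=\Phi(\lambda_\sE)\in\cD_p$, we get
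$z_\sT=z_{\sE'}x\in\cD_p$. By \eqref{eq:drinfeld},
\[
 \lambda_{\sT'}=\Phi^{-1}(z_\sT)\in\cD_p^*.
\]
This holds for every $p$, so $\sT'$ is \'etale. Thus $\sT'\subseteq\sE$, and
$\sT=\sE'$.
\end{proof}

\subsection{The structure theorem}\label{sec:structure}

We can now construct the normal series.

\begin{theorem}\label{thm:structure}
Let $H$ be a weakly group-theoretical semisimple Hopf algebra with a Hopf
order over a number ring. There are finite groups $\Gamma_+,\Gamma_-$ and
normal Hopf subalgebras $H_1\subseteq H_2$ of $H$ such that:
\begin{enumerate}
\item $H_1\cong\CC^{\Gamma_+}$ and $H/H_2^+H\cong\CC\Gamma_-$.
\item $H_2/H_1^+H_2$ is nilpotent.
\item $|\Gamma_+|\,|\Gamma_-|=\dim\sE$, where $\sE$ is the largest \'etale
subcategory of $\sZ$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:trivial-action}, $B_+$ and $B_-$ lie in both the left
and the right coinvariants of $\pi_{\sE'}$. On the other hand, for
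$f\in F(\sE)$,
\[
 \Phi(f)=\Bigl(\sum_if_1(h^i)h_i\Bigr)\Bigl(\sum_jf_2(h_j)h^j\Bigr)\in B_+B_-.
\]
With \eqref{eq:drinfeld}, this gives
$S(L_{\sE'})\subseteq B_+B_-\subseteq L_{\sE'}\cap S(L_{\sE'})$. Hence
\[
 B_+B_-=L_{\sE'}=S(L_{\sE'}),
\]
and this subspace is stable under both adjoint actions of $D$. Multiplication
$H\otimes H^*\to D$ is bijective, so
\[
 B_+=H\cap L_{\sE'},\qquad B_-=H^*\cap L_{\sE'},\qquad
 \dim B_+\cdot\dim B_-=\dim\sE.
\]
Therefore $B_+$ is normal in $H$, and $B_-$ is normal in $H^*$. Being
commutative, they are function algebras on finite groups $\Gamma_+$ and
$\Gamma_-$.

Set $H_1:=B_+$. Let $H_2$ be the normal Hopf subalgebra of coinvariants of the
surjection $H\to B_-^*\cong K\Gamma_-$. For $f\in F(\sE)$, the element
$(f\otimes\id)(R)\in B_-$ is the restriction of $f$ to $H$. Thus $H_2$ is the
largest Hopf subalgebra of $H$ that acts trivially on $\sE$. In particular,
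$H_1\subseteq H_2$. This proves (1) and (3).

For (2), Proposition~\ref{prop:trivial-action} says that $R$ acts as the
identity on $U\otimes V$ and on $V\otimes U$ for $U\in\sE$ and $V\in\sE'$. So
the braiding between $\sE$ and $\sE'$ is the flip, and
\[
 \pi(x_1)\otimes x_2=\pi(x_2)\otimes x_1,\qquad x\in\bar D.
\]
Hence $L$ is a Hopf subalgebra of $\bar D$. The objects of $\sM$ are the
modules in $\sE'$ over the regular algebra $K^\Gamma$, that is, the
$\Gamma$-graded $\bar D$-modules. Since $\bar D$ is strongly graded, taking the
component of degree $1$ is an equivalence $\sM\simeq\Rep(L)$. It is a tensor
equivalence because the braiding with $K^\Gamma$ is the flip.

Finally, $\pi_{\sE'}(H_2)\subseteq L$ because $H_2$ acts trivially on $\sE$.
The coinvariants of $\pi_{\sE'}$ in $H_2$ are $H_2\cap L_{\sE'}=H_1$, so
$\pi_{\sE'}(H_2)\cong H_2/H_1^+H_2$. Thus $\Rep(H_2/H_1^+H_2)$ is the image of
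$\sM$ under a surjective tensor functor. It is nilpotent by
Proposition~\ref{prop:core}(2) and \cite[Proposition 4.6]{GN}.
\end{proof}

\begin{remark}\label{rem:middle}
The middle factor cannot be omitted. Nikshych's non-group-theoretical Hopf
algebras are weakly group-theoretical, and they have Hopf orders over suitable
number rings \cite{CM2}. They are not abelian extensions, since abelian
extensions are group-theoretical \cite{N1}. \qed
\end{remark}

\section{Results on Question~\ref{q:simple}}\label{sec:question}

\subsection{Simple Hopf algebras}

\begin{theorem}\label{thm:simple}
Let $H$ be a simple weakly group-theoretical semisimple Hopf algebra over
$\CC$. Then $H$ admits a Hopf order over a number ring if and only if it is a
group algebra or the dual of one.
\end{theorem}

\begin{proof}
Trivial Hopf algebras have orders over $\mathbb Z$. Conversely, suppose that
$H\neq\CC$ has an order, and apply Theorem~\ref{thm:structure}. Each of $H_1$
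and $H_2$ is $\CC$ or $H$. If $H_1=H$, then $H\cong\CC^{\Gamma_+}$. If
$H_2=\CC$, then $H\cong\CC\Gamma_-$.

In the remaining case $H$ is nilpotent, so the universal grading group $U$ of
$\Rep(H)$ is nontrivial. By \cite[Theorem 3.8]{GN}, $\CC^U$ is a central Hopf
subalgebra of $H$. Simplicity gives $H=\CC^U$.
\end{proof}

The theorem covers every simple Hopf algebra that is obtained from a group
algebra or an abelian extension by a sequence of twists, cocycle deformations,
and dualizations. By \cite[Theorem 1.6]{ENO}, it also covers every simple
semisimple Hopf algebra of dimension $p^aq^b$.

\subsection{Groups with trivial Fitting subgroup}

Recall that $H$ is an \textbf{abelian extension} if it has a commutative
normal Hopf subalgebra with cocommutative quotient. In the following situation
the necessary condition of Theorem~\ref{thm:structure} becomes a criterion.

\begin{corollary}\label{cor:fitting}
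Let $H$ be a semisimple Hopf algebra such that $\Rep(H)$ is Morita equivalent
to $\Vect_G^\omega$, where $G$ has no nontrivial nilpotent normal subgroup.
Then $H$ admits a Hopf order over a number ring if and only if it is an
abelian extension.
\end{corollary}

\begin{proof}
Suppose that $H$ has an order. The center $\sZ$ contains the Tannakian
subcategory $\Rep(G)$, of dimension $|G|=\dim H$. For this subcategory, the
group $N$ of Corollary~\ref{cor:components} is trivial. Hence
$\Rep(G)\subseteq\sE$, and $\dim\sE\geq\dim H$.
Theorem~\ref{thm:structure}(3) then forces $H_1=H_2$.

Conversely, an abelian extension is a bicrossed product defined by a matched
pair of finite groups and a pair of $\CC^\times$-valued cocycles. Let
$\mu\subset\CC^\times$ be the group of roots of unity. The group
$\CC^\times/\mu$ is uniquely divisible, so the Kac exact sequence \cite{Mas}
shows that the corresponding cohomology with coefficients in $\CC^\times/\mu$
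vanishes. We may therefore choose cocycles with values in $\mu$. The standard
basis of the bicrossed product then spans a Hopf order over a ring of
cyclotomic integers.
\end{proof}

\begin{remark}
The hypothesis that $H$ is weakly group-theoretical enters only through
Theorem~\ref{thm:core}, in the proof of Proposition~\ref{prop:core}.
Removing it from Theorem~\ref{thm:simple} would require a substitute for that
proposition. \qed
\end{remark}

\begin{thebibliography}{DGNO}

\bibitem[CCM]{CCM} G.~Carnovale, J.~Cuadra, and E.~Masut,
\emph{Non-existence of integral Hopf orders for twists of several simple
groups of Lie type}, arXiv:2108.12324.

\bibitem[CM1]{CM1} J.~Cuadra and E.~Meir, \emph{On the existence of orders in
semisimple Hopf algebras}, Trans. Amer. Math. Soc. \textbf{368} (2016);
arXiv:1307.3269.

\bibitem[CM2]{CM2} J.~Cuadra and E.~Meir, \emph{Orders of Nikshych's Hopf
algebra}, arXiv:1405.2977.

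\bibitem[CM3]{CM3} J.~Cuadra and E.~Meir, \emph{Non-existence of Hopf orders
for a twist of the alternating and symmetric groups}, arXiv:1804.01121.

\bibitem[CM4]{CM4} J.~Cuadra and E.~Meir, \emph{Existence of integral Hopf
orders in twists of group algebras}, arXiv:2211.00097.

\bibitem[De]{De} P.~Deligne, \emph{Cat\'egories tensorielles}, Mosc. Math. J.
\textbf{2} (2002), 227--248.

\bibitem[DGNO]{DGNO} V.~Drinfeld, S.~Gelaki, D.~Nikshych, and V.~Ostrik,
\emph{On braided fusion categories I}, Selecta Math. \textbf{16} (2010),
1--119.

\bibitem[EGNO]{EGNO} P.~Etingof, S.~Gelaki, D.~Nikshych, and V.~Ostrik,
\emph{Tensor categories}, Amer. Math. Soc., 2015.

\bibitem[ENO]{ENO} P.~Etingof, D.~Nikshych, and V.~Ostrik, \emph{Weakly
group-theoretical and solvable fusion categories}, Adv. Math. \textbf{226}
(2011), 176--205.

\bibitem[G]{G} S.~Gelaki, \emph{Hopf $2$-cocycles for certain affine algebraic
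reductive groups}, arXiv:2607.18599.

\bibitem[GN]{GN} S.~Gelaki and D.~Nikshych, \emph{Nilpotent fusion
categories}, Adv. Math. \textbf{217} (2008), 1053--1071.

\bibitem[L]{L} R.~G.~Larson, \emph{Orders in Hopf algebras}, J. Algebra
\textbf{22} (1972), 201--210.

\bibitem[Ma]{Ma} S.~Majid, \emph{Foundations of quantum group theory},
Cambridge Univ. Press, 1995.

\bibitem[Mas]{Mas} A.~Masuoka, \emph{Hopf algebra extensions and cohomology},
in: New directions in Hopf algebras, MSRI Publ. \textbf{43}, 2002, 167--209.

\bibitem[Mo]{Mo} S.~Montgomery, \emph{Hopf algebras and their actions on
rings}, CBMS \textbf{82}, Amer. Math. Soc., 1993.

\bibitem[Mu]{Mu} M.~M\"uger, \emph{On the structure of modular categories},
Proc. London Math. Soc. \textbf{87} (2003), 291--308.

\bibitem[N1]{N1} S.~Natale, \emph{On group theoretical Hopf algebras and exact
factorizations of finite groups}, J. Algebra \textbf{270} (2003), 199--211.

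\bibitem[N2]{N2} S.~Natale, \emph{The core of a weakly group-theoretical
braided fusion category}, Internat. J. Math. \textbf{29} (2018).

\bibitem[SVO]{SVO} S.~Skryabin and F.~Van Oystaeyen, \emph{The Goldie theorem
for $H$-module algebras}, J. Algebra \textbf{305} (2006), 292--320.

\bibitem[T]{T} J.~Tate, \emph{Finite flat group schemes}, in: Modular forms
and Fermat's last theorem, Springer, 1997, 121--154.

\end{thebibliography}

\end{document}
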